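\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\D}{\langle\nabla\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\lo}{\mathrm{lo}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
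\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Oscillons for the 2D Klein-Gordon equation]{Arrest of collapse and
stability of oscillons for the two-dimensional nonlinear Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Small, slowly varying solutions of the real Klein-Gordon equation on $\R^2$
with a focusing odd nonlinearity are approximated by the mass-critical cubic
Schr\"odinger equation, whose ground state is unstable by blow-up. For the
sine-Gordon equation, simulations and formal expansions nevertheless show no
collapse, but stable oscillating lumps known as oscillons, pulsons or light
bullets. As far as we know, their stability has not been proved.

We show that the matter is decided by the sign of an explicit coefficient $b$,
which is positive for sine-Gordon. If $b>0$, oscillons of amplitude $\ve$ are
orbitally stable in the energy space, without any symmetry or localization
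assumption, for times $\ve^{-N}$ with $N$ arbitrary. Over the same times,
solutions whose Schr\"odinger approximation blows up in time $O(\ve^{-3})$
neither collapse nor disperse. If $b<0$, the oscillons are unstable on the time
scale $\ve^{-3}$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the real nonlinear Klein-Gordon (NLKG) equation on
the plane,
\begin{equation}\label{eq:u}
\left\{\begin{aligned}
&\p_{tt}u-\Delta u+u=f(u),\\
&u(0)=u_0\in H^1(\R^2),\quad \p_tu(0)=u_1\in L^2(\R^2),
\end{aligned}\right.
\end{equation}
where $u:\R\times\R^2\to\R$. The function $f$ is smooth and odd, and for some
$\beta\in\R$ and $p\ge6$,
\begin{equation}\label{hyp:f}
f(u)=u^3-\beta u^5+O(u^7)\ \text{ as }u\to0,\qquad
|f''(u)|\le C(|u|+|u|^{p-1})\ \text{ on }\R .
\end{equation}
This covers the cubic-quintic model and, with $\beta=3/10$, the sine-Gordon
equation for $\sqrt6\,u$. The problem is locally well-posed in $H^1\times L^2$,
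and with $F(u)=\int_0^uf$ it conserves
\[
E=\int_{\R^2}\Big(\tfrac12|\p_tu|^2+\tfrac12|\na u|^2+\tfrac12u^2-F(u)\Big)dx .
\]

We are interested in solutions of amplitude $\ve$ and width $1/\ve$. Up to
rescaling, this is the non-relativistic regime with speed of light $1/\ve$. In
two dimensions such solutions have energy of order one, so they are not small in
the energy space.

\subsection{Schr\"odinger profiles and oscillons}
Put
\[
\varphi=\tfrac1{\sqrt2}\big(u+i\D^{-1}\p_tu\big)\in H^1(\R^2;\mathbb C).
\]
To leading order, $e^{it}\varphi$ follows the nonlinear Schr\"odinger (NLS)
equation
\begin{equation}\label{eq:nls}
i\p_t\psi=-\tfrac12\Delta\psi-\tfrac34|\psi|^2\psi .
\end{equation}

\begin{definition}\label{def:main}
Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$ on $\R^2$.
\begin{enumerate}
\item (Townes profiles) For $\mu>0$, set
\[
P=\sqrt{2/3}\,Q,\qquad P_\mu(x)=\mu P(\mu x),\qquad E_c=\|P\|_2^2 .
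\]
\item (Distance to a profile) Set $\|g\|_\mu^2=\|\na g\|_2^2+\mu^2\|g\|_2^2$ and
\[
d_\mu(\varphi)=\inf_{\theta\in\R,\ y\in\R^2}
\|\varphi-e^{i\theta}P_\mu(\cdot-y)\|_\mu .
\]
\item (Effective potential) For $n\in\R$ and $\lambda>0$, set
\begin{equation}\label{def:b}
b=\Big(\frac1{216}+\frac{10\beta}{81}\Big)\|Q\|_6^6-\frac1{12}\|Q\|_2^2,
\qquad U_n(\lambda)=b\lambda^4-\frac n2\lambda^2 .
\end{equation}
\end{enumerate}
\end{definition}

The soliton $e^{i\ve^2t/2}P_\ve$ of \eqref{eq:nls} corresponds to the
\emph{oscillon} $u\approx\sqrt2P_\ve\cos\big((1-\ve^2/2)t\big)$. Since
\eqref{eq:nls} is mass-critical, this soliton is unstable: the datum $aP_\ve$
leads to blow-up for every $a>1$ \cite{Gl}.

Numerically, NLKG behaves quite differently. Very long-lived lumps in the plane
were found by Piette and Zakrzewski \cite{PZ}, Gleiser and Sornborger \cite{GS},
and Hindmarsh and Salmi \cite{HS}. Xin \cite{Xin} proposed the 2D sine-Gordon
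equation as a model for optical light bullets. The computations in
\cite{BDX,LM} show that its pulses survive the collapse of the NLS
approximation. The formal explanation has three parts. First, the missing
conservation of mass is replaced by an adiabatic invariant \cite{KKT}. Second,
by the modulation theory of Fibich and Papanicolaou \cite{FP}, a small
conservative correction to \eqref{eq:nls} makes the scale of the profile move in
a potential of the form $U_n$. Third, Fodor, Forg\'acs, Horv\'ath and Luk\'acs
\cite{FFHL} expanded the energy of an oscillon as $E_c+E_1\ve^2+\cdots$ and
related stability to its monotonicity. For odd $f$, their $E_1$ reduces to $4b$.
The review \cite{Fo} reports, on such evidence, that small planar oscillons are
stable.

Rigorous results are more limited. The NLS approximation is valid for times of
order $\ve^{-2}$, as long as the NLS solution remains regular \cite{KSM,MN}.
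Pasquali \cite{Pa} reached longer times by normal forms, but only for small
dispersive solutions, and the 2D cubic case is excluded there. On the line,
sine-Gordon breathers are stable thanks to integrability \cite{MP}, while small
breathers generically do not exist \cite{GGSZ}. On lattices, where the linear
frequencies are bounded, normal forms give long-time stability of breathers
\cite{Ba,PPP}. For complex fields the charge is exactly conserved, and the theory
of \cite{GSS} applies. For the Dirac equation with critical power, Boussa\"id and
Comech \cite{BC} derived spectral stability from the relativistic correction to
the charge. We know of no result for \eqref{eq:u} that controls an open set of
solutions near an oscillon beyond the collapse time of \eqref{eq:nls}.

\subsection{Main theorem}
Our main result confines the scale of the solution to a well of the potential
$U_n$.

\begin{thm}[Trapping]\label{thm:main}
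Assume \eqref{hyp:f} and $b>0$. There are absolute constants $c_0,C_0>0$ with
the following property. Let $N\in\mathbb N$ and $\delta>0$, and let $\mathcal J$
be a compact interval such that $U_n(1)+C_0\delta^2<0$ for all $n\in\mathcal J$.
If $0<\ve\le\ve_0(f,N,\delta,\mathcal J)$ and
\[
d_\ve(\varphi(0))\le\delta\ve^2,\qquad
E=E_c+n\ve^2\quad\text{with }n\in\mathcal J,
\]
then the solution of \eqref{eq:u} exists for $|t|\le\ve^{-N}$. For each such $t$
there is $\lambda(t)>0$ with
\begin{equation}\label{est:main}
U_n(\lambda(t))+c_0\,\ve^{-4}d_{\ve\lambda(t)}(\varphi(t))^2
\le U_n(1)+C_0\delta^2 .
\end{equation}
\end{thm}

As the right-hand side is negative, \eqref{est:main} keeps $\lambda(t)$ away from
$0$ and $\infty$. Model data are
\begin{equation}\label{data}
u_0=\sqrt2\,(1+\gamma\ve^2)P_\ve,\qquad u_1=0 .
\end{equation}
By \eqref{pohozaev} below, they satisfy
\begin{equation}\label{data-n}
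d_\ve(\varphi(0))=O(\ve^3),\qquad n=\big(2\gamma-\tfrac13\big)E_c+O(\ve^2).
\end{equation}
The oscillon at scale $\ve$ corresponds to $U_n'(1)=0$. This means $n=4b$, or
$\gamma=\gamma_*:=\frac16+\frac{2b}{E_c}$.

\begin{cor}\label{cor:main}
Assume \eqref{hyp:f} and $b>0$, and let $N\in\mathbb N$.
\begin{enumerate}
\item (Orbital stability) There are $\delta_0,C>0$, depending only on $b$, such
that for $0<\delta<\delta_0$ and $\ve\le\ve_0(f,N,\delta)$ the conditions
\[
d_\ve(\varphi(0))\le\delta\ve^2,\qquad |E-E_c-4b\ve^2|\le\delta\ve^2
\]
imply
\[
\sup_{|t|\le\ve^{-N}}\ \inf_{\theta,y}
\|\varphi(t)-e^{i\theta}P_\ve(\cdot-y)\|_{H^1}\le C\delta .
\]
\item (Arrest of collapse) Fix $\gamma>\frac16+\frac b{E_c}$, take the data
\eqref{data}, and let $\ve$ be small. The solution of \eqref{eq:nls} with datum
$\varphi(0)$ blows up in time $O(\ve^{-3})$. The solution of \eqref{eq:u}
satisfies $C^{-1}\ve\le\|\na\varphi(t)\|_2\le C\ve$ for $|t|\le\ve^{-N}$, where
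$C=C(b,\gamma)$.
\end{enumerate}
\end{cor}

\begin{remark}
Part (1) applies to every perturbation of size $c\delta\ve^2$ in $H^1\times L^2$
of the data \eqref{data} with $\gamma=\gamma_*$. The power $\ve^2$ is natural,
since the energy of the oscillon exceeds the threshold $E_c$ only by $4b\ve^2$.
\end{remark}

\begin{remark}
We have $b>0$ exactly when
\[
\beta>\frac{27\|Q\|_2^2}{40\|Q\|_6^6}-\frac3{80}.
\]
Both signs occur, and no numerics are needed to see this. By \eqref{pohozaev} and
the Cauchy--Schwarz inequality, $\|Q\|_6^6\ge4\|Q\|_2^2$. Hence
$b=(\|Q\|_6^6-2\|Q\|_2^2)/24>0$ for sine-Gordon. On the other hand, the
isoperimetric inequality gives
\[
\|Q\|_6^6<\tfrac1{4\pi}\|\na(Q^3)\|_1^2\le\tfrac9{2\pi}\|Q\|_2^4 .
\]
Testing the sharp Gagliardo--Nirenberg inequality \cite{W83} with a Gaussian
gives $\|Q\|_2^2\le4\pi$. Hence $b=(\|Q\|_6^6-18\|Q\|_2^2)/216<0$ for
$f(u)=u^3$.
\end{remark}

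\begin{remark}
Formal computations \cite{FFHM} predict that analytic models radiate at an
exponentially small rate in $1/\ve$. We obtain every power of $1/\ve$, but not an
exponential lifetime. We do not treat the case $b=0$, or nonlinearities with even
terms such as that of the $\phi^4$ model.
\end{remark}

The condition on $b$ is sharp, apart from the borderline case.

\begin{thm}[Instability]\label{thm:inst}
Assume \eqref{hyp:f} and $b<0$. There are $\eta,\delta_0,C>0$ such that, for
$0<\delta<\delta_0$ and $\ve\le\ve_0(f,\delta)$, the solution with data
\eqref{data} and $\gamma=\gamma_*+\delta$ satisfies
\[
\inf_{\theta,y}\|\varphi(t)-e^{i\theta}P_\ve(\cdot-y)\|_2\ge\eta
\quad\text{for some }0<t\le C\delta^{-1}\ve^{-3}.
\]
\end{thm}

Let us explain the proofs. As in \cite{Ba}, we construct an almost conserved
particle number $\cN$ by a normal form and use $E-\cN$ as a Lyapunov functional.
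Near a Townes profile its terms of order $\ve^2$ cancel, and what remains is
$\ve^4U_n(\lambda)$ plus a coercive quadratic form. So $\cN$ must be conserved
with error $o(\ve^4)$ over a time $\ve^{-N}$.

The obstacle is that processes which change the particle number are resonant at
frequencies of order one, where we have only the bound given by the energy. We
therefore perform the normal form at low frequencies only. The rate of change of
$\cN$ is then essentially $\int u^2|w|^2dx$, where $w$ is the high-frequency part
of $\varphi$. We bound the time integral of this quantity by a smoothing estimate
of Kato type \cite{Ka}, in which the weight is the solution itself. This estimate
rests on three facts. Fast waves leave the slowly moving core. The mass outside
the core is $O(\ve^2)$, which beats the logarithmic divergence of the 2D
dispersive bound. At very high frequency, where that bound loses derivatives, the
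energy flux through light cones controls the weight. Each application of the
estimate gains a power of $\ve$, and we iterate it finitely many times. The use
of a Kato-class condition on a time-dependent potential is in the spirit of
\cite{RS}, and a related smoothing of bounded solutions appears in \cite{Tao}.
The instability proof adapts the auxiliary functional of \cite{GSS} to the normal
form.

\subsection{Organization}
Section~\ref{sec:pre} fixes the notation and collects linear facts.
Section~\ref{sec:nf} constructs $\cN$ and the effective energy. The almost
conservation of $\cN$ is proved in Section~\ref{sec:key}.
Theorem~\ref{thm:main} and Corollary~\ref{cor:main} follow in
Section~\ref{sec:trap}, and Theorem~\ref{thm:inst} in Section~\ref{sec:inst}.

\section{Preliminary}\label{sec:pre}

\subsection{Notations}
Write $\jb x=(1+|x|^2)^{1/2}$, $\omega(x)=\jb x^{-10}$ and
$(g,h)=\re\int g\bar h\,dx$. Let $\Lambda=1+x\cdot\na$, so that
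$\mu\p_\mu P_\mu=\Lambda P_\mu$. Fix a smooth radial function $s$ with
$0\le s\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $S_a$
be the Fourier multiplier with symbol $s(\xi/a)$. Throughout,
$u=\sqrt2\re\varphi$, and \eqref{eq:u} reads
\begin{equation}\label{eq:phi}
i\p_t\varphi=\D\varphi-\tfrac1{\sqrt2}\D^{-1}f(u).
\end{equation}
For $K\ge1$, define
\[
\cU_K=\big\{\varphi\in H^1:\ d_{\ve\lambda}(\varphi)\le K\ve^2
\text{ for some }\lambda\in[K^{-1},K]\big\}.
\]
Let $\cX$ be the space $H^1$ with the norm
\[
\|\varphi\|_\cX^2=\|\varphi\|_2^2+\ve^{-4}\|\D^{-1}\Delta\varphi\|_2^2 .
\]
Constants in $\les$ and $O(\cdot)$ may depend on $f$, $N$, $K$ and a bound for
$|n|$. They never depend on $\ve$ or on the length of the time interval, and
$\ve$ is always small in terms of these parameters. The Pohozaev identities and
the equation for $Q$ give
\begin{equation}\label{pohozaev}
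\|\na Q\|_2^2=\|Q\|_2^2,\qquad \|Q\|_4^4=2\|Q\|_2^2,\qquad
\|\Delta Q\|_2^2=\|Q\|_6^6-3\|Q\|_2^2 .
\end{equation}

\subsection{Basic lemmas}

\begin{lem}\label{lem:X}
The set $\cU_K$ is bounded in $\cX$, uniformly in $\ve$. Fix $a>0$,
$2\le q<\infty$, and a multiplier $B$ with symbol in $C_c^\infty$. If
$\|\varphi\|_\cX\le1$, then
\[
\|\na\varphi\|_2+\|B\varphi\|_\infty\les\ve,\qquad
\|\varphi\|_q\les\ve^{1-2/q},\qquad
\|\na^2B\varphi\|_2+\|(1-S_a)\varphi\|_{H^1}\les\ve^2 .
\]
\end{lem}

\begin{proof}
The first claim follows from $\|P_{\ve\lambda}\|_\cX\les1$ and
$\|g\|_\cX\les\ve^{-2}\|g\|_\ve$. For $\|B\varphi\|_\infty$, use the
Cauchy--Schwarz inequality and $\int(1+|\xi/\ve|^4)^{-1}d\xi\les\ve^2$. The other
bounds follow from Plancherel's theorem and the Gagliardo--Nirenberg inequality.
\end{proof}

\begin{lem}[Kernel bounds]\label{lem:kernel}
Fix $a>0$, let $M\ge a$, and let $\zeta$ range over a bounded set of smooth
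functions supported in $[1,4]$. Let $\cK_M(t,x)$ be the convolution kernel of
$e^{-it\D}\D^{-1}\zeta(|\na|/M)$. There is $c=c(a)\in(0,\frac12]$ such that
\begin{align}
|\cK_M(t,x)|&\les M\jb t^{-1},\label{K1}\\
|\cK_M(t,x)|&\les M\jb{Mt}^{-10}&&\text{if }|x|\le c|t|,\label{K2}\\
|\cK_M(t,x)|&\les M^{-1/2}\ell^{-1}\big\langle(|t|-|x|)/\ell\big\rangle^{-2}
&&\text{if }M\ge1,\ |t|\ge1,\label{K3}
\end{align}
where $\ell=M^{-1}+M^{-2}|t|$.
\end{lem}

\begin{proof}
Trivially $|\cK_M|\les M$. Choose $c$ so that the group velocity is at least $2c$
on $|\xi|\ge a$. Integration by parts gives \eqref{K2}, which implies the other
two bounds when $|x|\le c|t|$.

It remains to take $t\ge1$ and $|x|\ge ct$. The asymptotics of the Bessel
function $J_0$ give
\[
\cK_M=(M/|x|)^{1/2}\sum_\pm\int e^{i(\pm M|x|\tau-t\jb{M\tau})}h_\pm(\tau)\,d\tau ,
\]
with $h_\pm$ supported in $[1,4]$ and bounded in $C^\infty$. The second
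derivatives of the phases are comparable to $t/M$. Van der Corput's lemma
therefore yields $|\cK_M|\les\min(M^{1/2},M/t)$. This proves \eqref{K1}, and also
\eqref{K3} when $|t-|x||\les\ell$.

The $+$ phase equals $-M(t-|x|)\tau-t(\jb{M\tau}-M\tau)$, and all derivatives of
its last term are $O(t/M)$. So if $|t-|x||\ge C\ell$, two integrations by parts
bound the integral by $O(M^{-2}(t-|x|)^{-2})$. The same holds for the $-$ phase,
whose derivative is comparable to $M(t+|x|)$. Since $\ell\ge M^{-1}$, \eqref{K3}
follows.
\end{proof}

Let $L_+=-\Delta+1-3Q^2$ and $L_-=-\Delta+1-Q^2$, acting on real functions. We
use the following facts from \cite{W85,Kw}: $L_-\ge0$ with kernel $\R Q$;
$L_+\ge0$ on $Q^\perp$; and $\ker L_+$ is spanned by $\p_1Q$ and $\p_2Q$.

\begin{lem}[Coercivity]\label{lem:coer}
There are absolute constants $c,C>0$ such that every $r\in H^1$ with
$(r,iQ)=(r,\Lambda Q)=(r,\p_1Q)=(r,\p_2Q)=0$ satisfies
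\[
(L_+\re r,\re r)+(L_-\im r,\im r)\ge c\|r\|_{H^1}^2-C(r,Q)^2 .
\]
\end{lem}

\begin{proof}
If $g\perp Q$ and $(L_+g,g)=0$, then $L_+g\in\R Q$. Since $L_+\Lambda Q=-2Q$, the
function $g$ lies in the span of $\Lambda Q,\p_1Q,\p_2Q$. So the quadratic form
is positive definite when also $(r,Q)=0$. It is then coercive, being a compact
perturbation of $\|r\|_{H^1}^2$. In general, split off the component of $r$ along
$Q$.
\end{proof}

\begin{lem}[Modulation]\label{lem:mod}
Let $\psi\in H^1$, and suppose that $r_0=\psi-e^{i\theta_0}P_{\mu_0}(\cdot-y_0)$
is smaller in $L^2$ than an absolute constant. Then $\psi$ has a unique nearest
point in $L^2$ among the functions $e^{i\theta}P_\mu(\cdot-y)$, and its
parameters are $C^1$ functions of $\psi\in L^2$. Writing
$\psi=e^{i\theta}(P_\mu+r)(\cdot-y)$, we have
\begin{equation}\label{orth}
(r,iP_\mu)=(r,\Lambda P_\mu)=(r,\p_1P_\mu)=(r,\p_2P_\mu)=0 .
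\end{equation}
Moreover, $|\mu/\mu_0-1|\le C\|r_0\|_2$ and $\|r\|_\mu\le C\|r_0\|_{\mu_0}$, with
$C$ absolute.
\end{lem}

\begin{proof}
By symmetry, we may take $(\mu_0,\theta_0,y_0)=(1,0,0)$. Profiles whose
parameters stay away from these values stay away from $P$ in $L^2$. Near these
values, apply the implicit function theorem to \eqref{orth}, whose four
directions are linearly independent.
\end{proof}

\section{The high-order normal form}\label{sec:nf}

\subsection{Construction of the particle number}
For a real functional $G$, define the vector field $X_G$ and the Poisson bracket
by
\[
dG(\varphi)[h]=2\big(i\D X_G(\varphi),h\big),\qquad \{G,H\}=dG[X_H].
\]
Then \eqref{eq:phi} is $\p_t\varphi=X_E(\varphi)$. Put
\[
E_2(\varphi)=\|\D\varphi\|_2^2,\qquad \cN_0(\varphi)=(\varphi,\D\varphi),
\]
so that $X_{E_2}=-i\D\varphi$ and $X_{\cN_0}=-i\varphi$. Fix
\[
m=N+3,\qquad \kappa=\tfrac1{4m},\qquad S=S_\kappa .
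\]
Let $f_m$ be the Taylor polynomial of $f$ of degree $2m-1$, and let
$F_m(u)=\int_0^uf_m$. The truncated energy is
\[
E^\flat=E_2-\int F_m(Su)\,dx .
\]

Write $\varphi^+=\varphi$ and $\varphi^-=\bar\varphi$. For even $k\ge4$, let
$\cH_k$ be the space of real-valued functionals
\[
G(\varphi)=\sum_{\sigma\in\{\pm\}^k}\int_{\xi_1+\dots+\xi_k=0}
a_\sigma(\xi)\prod_{j=1}^k\widehat{\varphi^{\sigma_j}}(\xi_j),
\]
where the symbols $a_\sigma\in C_c^\infty(\R^{2k})$ are supported in
$\max_j|\xi_j|\le2\kappa$. Then $\{\cH_k,\cH_l\}\subset\cH_{k+l-2}$. The brackets
$\{G,E_2\}$ and $\{G,\cN_0\}$ multiply $a_\sigma$ by $-i\sum\sigma_j\jb{\xi_j}$
and by $-i\sum\sigma_j$, respectively.

For $G\in\cH_k$, the field $X_G$ is a sum of $(k-1)$-linear convolution operators
with Schwartz kernels, applied to $S_{1/2}\varphi$ and its conjugate. We use
Lemma~\ref{lem:X}, together with $\|\na g\|_4^2\les\|g\|_\infty\|\na^2g\|_2$ for
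the terms of $\Delta X_G$ with two first derivatives. This gives
\begin{equation}\label{est:form}
\|X_G(\varphi)\|_\cX\les\ve^{k-2}\|\varphi\|_\cX^{k-1},\qquad
|G(\varphi)|\les\ve^{k-2}\|\varphi\|_\cX^k .
\end{equation}
If the symbols vanish at $\xi=0$, a derivative falls on one factor, and the bound
for $G$ gains a factor $\ve$. Since $G$ and $X_G$ are polynomials, their
derivatives obey the same bounds on bounded subsets of $\cX$.

\begin{lem}\label{lem:nf}
There are $\chi_k,Z_k\in\cH_k$, for $k=4,6,\dots,2m$, with the following
properties. Put $\chi=\sum\chi_k$ and $\cL G=\{G,\chi\}$.
\begin{enumerate}
\item The formal series $e^\cL E^\flat$ equals $E_2+\sum Z_k$ through degree
$2m$, and $\{Z_k,\cN_0\}=0$.
\item Let $\cN$ be the sum of the terms of degree at most $2m$ in
$e^{-\cL}\cN_0$. Then $\{\cN,E^\flat\}$ is a finite sum of elements of $\cH_k$
with $k\ge2m+2$.
\item We have $Z_4=-\frac38\int|S\varphi|^4dx$. Moreover,
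$Z_6-z\int|S\varphi|^6dx$ can be written with symbols vanishing at $0$, where
\[
z=\frac{5\beta}{12}-\frac{17}{64}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The term of degree $k$ in $e^\cL E^\flat$ is $\{E_2,\chi_k\}+G_k$, where
$G_k\in\cH_k$ depends only on the $\chi_j$ with $j<k$. Let $Z_k$ be the part of
$G_k$ with $\sum\sigma_j=0$. For every other $\sigma$ we have
$|\sum\sigma_j|\ge2$, so on the support of the symbol
\[
\Big|\sum\sigma_j\jb{\xi_j}\Big|\ge2-4m\kappa^2\ge1 .
\]
Dividing by this factor, we find $\chi_k\in\cH_k$ with
$\{E_2,\chi_k\}=Z_k-G_k$. This proves (1). By the Jacobi identity,
\[
\{e^{-\cL}\cN_0,E^\flat\}=e^{-\cL}\{\cN_0,e^\cL E^\flat\}.
\]
The right-hand side vanishes through degree $2m$, which gives (2).

The formula for $Z_4$ is the gauge-invariant part of $-\frac14\int(Su)^4dx$. When
all the frequencies $\xi_j$ are zero, so are the frequencies contracted in the
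brackets. The recursion is then that of the oscillator $u''+u=f_m(u)$. In
action-angle variables $u=\sqrt{2A}\cos\vartheta$, its Hamiltonian is
$A+H_4+H_6+\cdots$, where
\[
H_4=-A^2\cos^4\vartheta,\qquad H_6=\tfrac{4\beta}3A^3\cos^6\vartheta .
\]
With a bar denoting the mean in $\vartheta$, second-order averaging gives the
term
\[
\overline{H_6}-\tfrac12\p_A\overline{(H_4-\overline{H_4})^2}
=\tfrac{5\beta}{12}A^3-2\big(\tfrac{35}{128}-\tfrac9{64}\big)A^3=zA^3 .\qedhere
\]
\end{proof}

\subsection{The effective energy}
Let $\Phi$ be the time-one map of $X_\chi$, and put
\[
\cE(\psi)=\|\D\psi\|_2^2-\tfrac38\|\psi\|_4^4+z\|\psi\|_6^6 .
\]

\begin{lem}\label{lem:eff}
On every fixed ball of $\cX$, the maps $\Phi^{\pm1}$ are well defined and
symplectic. The following estimates hold there in the $C^1$ norm:
\[
\Phi^{\pm1}=\mathrm{id}+O(\ve^2),\qquad
\cN=\cN_0\circ\Phi^{-1}+O(\ve^{2m}),\qquad
E\circ\Phi=\cE+O(\ve^5).
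\]
In particular, $\|\Phi^{-1}(\varphi)-\varphi\|_\ve\les\ve^3$.
\end{lem}

\begin{proof}
The first estimate follows from \eqref{est:form}, and the last assertion from
$\|g\|_\ve\les\ve\|g\|_\cX$. Taylor's formula along the flow, \eqref{est:form}
and Lemma~\ref{lem:nf} give the second estimate. They also give
\[
E^\flat\circ\Phi=E_2-\tfrac38\|S\,\cdot\,\|_4^4+z\|S\,\cdot\,\|_6^6+O(\ve^5).
\]
It remains to remove $S$ here, and to show that $E-E^\flat=O(\ve^5)$ in $C^1$.

By \eqref{hyp:f}, $f(u)-u^3+\beta u^5=O(|u|^7+|u|^{p+1})$ on $\R$. By
Lemma~\ref{lem:X}, we may therefore replace $F$ and $F_m$ by
$u^4/4-\beta u^6/6$ at a cost $O(\ve^6)$. For $k=4,6$, write
$u=S_{\kappa/12}u+v$ in $\int(u^k-(Su)^k)dx$. The terms of degree zero and one in
$v$ cancel, by the location of the Fourier supports. Each other term is
\[
\les\|v\|_k^2\|u\|_k^{k-2}\les\ve^5 .
\]
As this difference is a polynomial, its derivative obeys the same bound. The same
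argument applies to $\int(|\psi|^k-|S\psi|^k)dx$.
\end{proof}

\section{The key estimates}\label{sec:key}

In this section, $u$ solves \eqref{eq:u} on $I=[0,T]$, and
\begin{equation}\label{boot}
T\le\ve^{-N},\qquad \varphi(t)\in\cU_K\quad\text{for all }t\in I .
\end{equation}

\begin{prop}[Almost conservation]\label{prop:N}
If \eqref{boot} holds, then
$|\cN(\varphi(t))-\cN(\varphi(0))|\les\ve^{4+1/5}$ on $I$.
\end{prop}

By continuous dependence and persistence of regularity, it is enough to prove
this for data in $H^2\times H^1$, with $2K$ in place of $K$. We assume this
regularity for the rest of the section.

\subsection{The weight}
Define
\[
V_0=\omega*\big(u^2+|S_1\p_tu|^2\big),\qquad V=u^2+|u|^p+V_0,
\]
where the convolution is in $x$. For any fixed multiplier $B$ with a smooth
symbol supported in $|\xi|\le1$, we have
\begin{equation}\label{V0}
|B\varphi|^2\les V_0\les\ve^2,\qquad \omega*V_0\les V_0,\qquad \|V(t)\|_4\les1 .
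\end{equation}
Here we used Lemma~\ref{lem:X} and $\omega*\omega\les\omega$. For each $t\in I$,
choose a representation
\[
\varphi(t)=e^{i\theta(t)}P_{\mu(t)}(\cdot-y(t))+\tilde r(t),\qquad
\mu(t)\sim\ve,\qquad \|\tilde r(t)\|_\ve\les\ve^2 .
\]

\begin{lem}\label{lem:core}
We have $V\les\rho+R$, where $\rho=\ve^2\jb{\ve(x-y(t))}^{-6}$, $R\ge0$ and
$\|R(t)\|_1\les\ve^2$. Moreover,
\[
|y(t)-y(s)|\les\ve^{-1}+\ve|t-s| .
\]
\end{lem}

\begin{proof}
Since $V\les|\varphi|^2+|\varphi|^p+\omega*|\varphi|^2$ and
$\omega*\rho\les\rho$, we can take
$R=|\tilde r|^2+|\tilde r|^p+\omega*|\tilde r|^2$.

Let $v=P_{\mu(s)}(\cdot-y(s))$. By \eqref{eq:phi},
\[
\Big|\frac d{dt}\int e^{it}\varphi\,v\,dx\Big|
\les\|(\D-1)v\|_2+\|f(u)\|_2\les\ve^2 .
\]
At $t=s$ the integral has modulus $E_c+O(\ve)$. So for $|t-s|\le c\ve^{-2}$ we
have $\int P_{\mu(t)}(x-y(t))\,v\,dx\ge E_c/2$. This forces
$|y(t)-y(s)|\les\ve^{-1}$. Now sum over consecutive intervals of length
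$c\ve^{-2}$.
\end{proof}

\begin{lem}[Flux through cones]\label{lem:cone}
If $T\ge1$, then uniformly in $(t_0,x_0)\in\R\times\R^2$,
\[
\int_{\R^2}(\mathbf 1_IV)(t_0\pm|x-x_0|,x)\,dx\les1 .
\]
\end{lem}

\begin{proof}
The two signs are treated alike, so we take the minus sign. Let
\[
\Omega=\{x:\ t_0-|x-x_0|\in I\},\qquad g(x)=u(t_0-|x-x_0|,x).
\]
We first show that, for every $x_1\in\R^2$,
\begin{equation}\label{patch}
\|g\|_{H^1(\Omega\cap B(x_1,2))}+\|g\|_{L^p(\Omega\cap B(x_1,2))}\les\ve .
\end{equation}
This piece of the cone lies over a time interval $I'\subset I$ of length at most
$4$. Let $\zeta$ be a smooth cutoff supported in $B(x_1,3)$ and equal to $1$ on
$B(x_1,2)$. By Lemma~\ref{lem:X}, for $t\in I'$,
\[
\|\zeta u\|_{H^1}+\|\zeta\p_tu\|_2+\|(\p_{tt}-\Delta+1)(\zeta u)\|_2\les\ve .
\]
Extend $\zeta u$ outside $I'$ as a free Klein-Gordon wave. By the linear energy
inequality, its trace on the whole cone has norm $O(\ve)$ in $H^1(\R^2)$. This
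proves \eqref{patch}.

Next we claim that
\begin{equation}\label{fluxu}
\int_\Omega(g^2+|g|^p)\,dx\les1 .
\end{equation}
If $\Omega$ is empty or a disc of radius less than $1$, this is contained in
\eqref{patch}. Otherwise $\Omega$ is a disc of radius at least $1$ or an annulus
of width $T\ge1$. It then satisfies a uniform interior cone condition, so its
Sobolev constants are uniformly bounded. Apply Sobolev's inequality on $\Omega$
to $g$ times the members of a partition of unity at unit scale. With
\eqref{patch}, we obtain
\[
\int_\Omega|g|^q\,dx\les\ve^{q-2}\|g\|_{H^1(\Omega)}^2,\qquad 2\le q\le p+2 .
\]
The energy identity on the truncated solid cone gives
\[
\int_\Omega\big(\tfrac12|\na g|^2+\tfrac12g^2-F(g)\big)dx\les1,
\]
because the energy density is bounded in $L^1_x$. Since
$|F(g)|\les g^4+|g|^{p+2}$, the last term can be absorbed. This proves
\eqref{fluxu}.

Finally, \eqref{eq:u} and the Cauchy--Schwarz inequality give
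$|S_1\p_{tt}u|^2\les\omega*u^2$. Let $I_t\subset I$ be a unit interval containing
$t$. One-dimensional interpolation on $I_t$ gives
\begin{align*}
u^2(t)&\les\int_{I_t}\big(u^2+|\p_tu|^2\big)ds,\\
|S_1\p_tu(t)|^2&\les\int_{I_t}\big(|S_1u|^2+|S_1\p_{tt}u|^2\big)ds
\les\int_{I_t}\omega*u^2\,ds .
\end{align*}
Only the second bound is needed. It shows that $\mathbf 1_IV_0$ is bounded by
$\omega*(\mathbf 1_Iu^2)$ plus an average of space-time translates of
$\mathbf 1_Iu^2$ against a measure of bounded mass. Since \eqref{fluxu} is
uniform in the vertex, the lemma follows.
\end{proof}

\subsection{Estimate of the linear flow}
Write $\|\cdot\|_{L^2_{tx}}$ for the norm of $L^2(I\times\R^2)$.

\begin{lem}\label{lem:lin}
For every fixed $a>0$,
\begin{align}
\Big\|V^{1/2}\int_0^te^{-i(t-s)\D}\D^{-1}(1-S_a)(V^{1/2}h)(s)\,ds
\Big\|_{L^2_{tx}}&\les\ve^{1/5}\|h\|_{L^2_{tx}},\label{inh}\\
\|V^{1/2}e^{-it\D}(1-S_a)g\|_{L^2_{tx}}&\les\ve^{1/10}\|g\|_{H^{1/2}} .
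\label{hom}
\end{align}
\end{lem}

\begin{proof}
By $TT^*$, \eqref{hom} follows from the analogue of \eqref{inh} with $(1-S_a)^2$
and with integration over all of $I$. We prove both estimates at once. Decompose
the multiplier into dyadic pieces $M\ge a/2$, as in Lemma~\ref{lem:kernel}, and
put
\[
\mathcal T_M(t,s)h=V^{1/2}(t)\big[\cK_M(t-s)*(V^{1/2}(s)h)\big].
\]

$\bullet$ \emph{Frequencies $M\le\ve^{-1/2}$.}
By Lemma~\ref{lem:core}, we may replace each factor $V^{1/2}$ by $\rho^{1/2}$ or
$R^{1/2}$. If at least one of them is $R^{1/2}$, then \eqref{K1} bounds the
operator norm on $L^2_x$ by $C\ve M\jb{t-s}^{-1}$.

If both are $\rho^{1/2}$, we claim that the norm is
$\les\ve^2\jb{\ve(t-s)}^{-3}$. For $|t-s|\le C/\ve$ this follows from
$\rho\le\ve^2$. For $|t-s|>C/\ve$ with $C$ large, Lemma~\ref{lem:core} gives
$|y(t)-y(s)|\le c|t-s|/2$, where $c$ is the constant in \eqref{K2}. Split each
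factor $\rho^{1/2}$ at distance $c|t-s|/4$ from its centre. The outer parts are
$O(\ve\jb{\ve(t-s)}^{-3})$ in $L^\infty$. By \eqref{K2}, the term with two inner
parts has norm $O(|t-s|^{-10})$. This proves the claim.

By Young's inequality in time, the piece $M$ has norm $\les\ve M\log(2+T)$ on
$L^2_{tx}$. The sum over $M\le\ve^{-1/2}$ is $O(\ve^{1/2}\log(2+T))$.

$\bullet$ \emph{Frequencies $M>\ve^{-1/2}$.}
For $|t-s|\le1$, H\"older's and Bernstein's inequalities give
\[
\|\mathcal T_M(t,s)\|_{L^2\to L^2}\les M^{-1/2}\sup_I\|V\|_4\les M^{-1/2}.
\]
On $|t-s|>1$ we use Schur's test with the weight $V^{1/2}$. It bounds the norm on
$L^2_{tx}$ by
\[
\sup_{t,x}\int_{s\in I,\ |t-s|>1}\int_{\R^2}
|\cK_M(t-s,x-x')|\,V(s,x')\,dx'ds .
\]
Restrict $|t-s|$ to a dyadic range, on which $\ell$ in \eqref{K3} is essentially
constant. Substitute $s=t\pm(|x-x'|+\tau)$. For fixed $\tau$, the integral in
$x'$ runs over a light cone. By \eqref{K3} and Lemma~\ref{lem:cone}, this range
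contributes
\[
\les M^{-1/2}\int_\R\ell^{-1}\jb{\tau/\ell}^{-2}d\tau\les M^{-1/2}.
\]
There are $O(\log(2+T))$ ranges. So the sum over $M>\ve^{-1/2}$ is
$O(\ve^{1/4}\log(2+T))$. Since $T\le\ve^{-N}$, both sums are $O(\ve^{1/5})$.
\end{proof}

\subsection{Estimate of the high frequencies}

\begin{lem}\label{lem:high}
For every fixed $a\in(0,\frac12]$, we have
$\|V^{1/2}(1-S_a)\varphi\|_{L^2_{tx}}^2\les\ve^{4+1/5}$.
\end{lem}

\begin{proof}
Let $j_0=3N+11$. For $0\le j\le j_0$, put
\[
a_j=(4m)^{j-j_0}a,\qquad A_j=\|V^{1/2}(1-S_{a_j})\varphi\|_{L^2_{tx}} .
\]
By H\"older's inequality, $A_0\les T^{1/2}$. With $u^{(j)}=S_{a_j}u$, write
\[
f(u)=f_m(u^{(j)})+\big[f(u^{(j)})-f_m(u^{(j)})\big]+\big[f(u)-f(u^{(j)})\big].
\]
The first term has Fourier support in $|\xi|\le a_{j+1}$, so it is annihilated by
$1-S_{a_{j+1}}$. The second is $O(\ve^{2m})$ in $L^2_x$. By \eqref{hyp:f} and
\eqref{V0}, the third is pointwise $O(V|(1-S_{a_j})\varphi|)$.

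Insert this decomposition in Duhamel's formula for \eqref{eq:phi}. Apply
\eqref{hom} to the data, \eqref{hom} and Minkowski's inequality to the second
term, and \eqref{inh} to the third. Since
$\|(1-S_{a_{j+1}})\varphi(0)\|_{H^1}\les\ve^2$, we get
\[
A_{j+1}\les\ve^{1/10}(\ve^2+T\ve^{2m})+\ve^{1/5}A_j
\les\ve^{2+1/10}+\ve^{1/5}A_j .
\]
Hence $A_{j_0}\les\ve^{2+1/10}+\ve^{j_0/5-N/2}\les\ve^{2+1/10}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:N}}
By Lemma~\ref{lem:nf} and \eqref{est:form}, $\{\cN,E^\flat\}=O(\ve^{2m})$. Also,
\[
X_E-X_{E^\flat}=\tfrac i{\sqrt2}\D^{-1}\big(f(u)-Sf_m(Su)\big).
\]
Therefore
\begin{equation}\label{dN}
\frac d{dt}\cN(\varphi)=\int g\,\big(f(u)-Sf_m(Su)\big)dx+O(\ve^{2m}),
\qquad g=\sqrt2\re X_\cN(\varphi).
\end{equation}
The function $g$ is $\sqrt2\im\varphi$ plus multilinear convolution operators,
with Schwartz kernels, applied to $S_{1/2}\varphi$ and its conjugate. Take
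$a=\kappa/(16m^2)$, and write
\[
\varphi_\lo=S_a\varphi,\qquad w=\varphi-\varphi_\lo,\qquad
u_\lo=\sqrt2\re\varphi_\lo,\qquad v=\sqrt2\re w .
\]
By \eqref{V0} and \eqref{est:form}, $|g|\les|w|+V_0^{1/2}$ and $\|g\|_2\les1$. We
claim that
\begin{equation}\label{claim}
\Big|\frac d{dt}\cN(\varphi)\Big|\les\int V|w|^2dx+\ve^{2m} .
\end{equation}

Taylor's formula gives
\[
f(u)=f_m(u_\lo)+f_m'(u_\lo)v+e_1+e_2,
\]
where $\|e_1\|_2\les\ve^{2m}$ and $|e_2|\les(|u|+|u|^{p-1}+V_0^{1/2})v^2$. Since
$|v|\les\min(|w|,|u|+V_0^{1/2})$, we have $|ge_2|\les V|w|^2$. So $e_1$ and $e_2$
are acceptable in \eqref{claim}. What remains is
\[
\mathcal R=\int g\,\big(f_m(u_\lo)+f_m'(u_\lo)v-Sf_m(Su)\big)dx .
\]
This is a polynomial in $(\varphi_\lo,w)$, whose monomials have degrees between
$4$ and $4m-2$.

$\bullet$ \emph{Terms of degree at most one in $w$.}
These are also the terms of degree at most one in $w$ of
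$\int g\,(f_m(u)-Sf_m(Su))dx$. This last polynomial vanishes whenever
$\widehat\varphi$ is supported in $|\xi|\le\kappa/(2m)$. The frequencies of
$\varphi_\lo$ are at most $2a$, and the frequencies in each monomial sum to zero.
So only the frequencies $|\xi|\le8ma=\kappa/(2m)$ of $w$ can contribute. Hence
these terms add up to zero.

$\bullet$ \emph{Terms of degree at least two in $w$.}
Bound all Schwartz kernels by products of $\omega$. In each monomial, at most two
factors $w$ occur without such a kernel: one from $\im\varphi$ and one from $v$.
Select two factors $w$ that include these, and bound each by $|w|$ or
$\omega*|w|$. At least two factors remain. Each of them is bounded by
$|\varphi_\lo|$, $\omega*|\varphi_\lo|$ or $\omega*|S_{1/2}w|$, and so by
$CV_0^{1/2}\les1$. By \eqref{V0}, the monomial is
\[
\les\int V_0\big(|w|^2+\omega*|w|^2\big)dx\les\int V_0|w|^2dx .
\]

This proves \eqref{claim}. Integrate it in time, and use Lemma~\ref{lem:high} and
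$T\ve^{2m}\le\ve^5$. The proposition follows. \qed

\section{Arrest of collapse and stability}\label{sec:trap}

\subsection{The Lyapunov functional}
Assume \eqref{boot} and $E=E_c+n\ve^2$, with $n$ bounded. No sign is imposed on
$b$ in this subsection. Put $\psi=\Phi^{-1}(\varphi)$. By Lemmas~\ref{lem:eff}
and \ref{lem:mod},
\begin{equation}\label{decomp}
\psi=e^{i\theta}(P_\mu+r)(\cdot-y),\qquad \mu=\ve\lambda,\qquad \lambda\sim1,
\qquad \|r\|_2\les\ve,\qquad \|\na r\|_2\les\ve^2,
\end{equation}
and \eqref{orth} holds.

\begin{lem}\label{lem:lyap}
There is a function $q(t)$ such that, on $I$,
\begin{gather}
U_n(\lambda(t))+\ve^{-4}q(t)=U_n(\lambda(0))+\ve^{-4}q(0)+O(\ve^{1/5}),
\label{lyap}\\
c_0\|r\|_\mu^2-O(\ve^6)\le q\le C_1\|r\|_\mu^2,\label{qbound}
\end{gather}
where $c_0,C_1>0$ are absolute constants.
\end{lem}

\begin{proof}
Put $G_\mu=\cE-(1-\mu^2/2)\cN_0$. Since
$\jb\xi^2-\jb\xi=\frac12|\xi|^2+\frac12(\jb\xi-1)^2$, we have
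$G_\mu=W_\mu+Y_\mu$, where
\begin{align*}
W_\mu(\psi)&=\tfrac12\|\psi\|_\mu^2-\tfrac38\|\psi\|_4^4,\\
Y_\mu(\psi)&=\tfrac12\|(\D-1)\psi\|_2^2
+\tfrac{\mu^2}2\big(\psi,(\D-1)\psi\big)+z\|\psi\|_6^6 .
\end{align*}
The profile $P_\mu$ is a critical point of $W_\mu$, and
$W_\mu(P_\mu)=\mu^2E_c/2$. By \eqref{decomp} and the Gagliardo--Nirenberg
inequality, $\int(P_\mu|r|^3+|r|^4)dx\les\ve^5$ and $\|r\|_6\les\ve^{5/3}$. In
the cross terms of $Y_\mu$, put all the derivatives on $P_\mu$. We obtain
\begin{align*}
W_\mu(P_\mu+r)&=\tfrac{\mu^2}2E_c+\tfrac12d^2W_\mu(P_\mu)[r,r]+O(\ve^5),\\
Y_\mu(P_\mu+r)&=\mu^4\Big(\tfrac18\|\Delta P\|_2^2+\tfrac14\|\na P\|_2^2
+z\|P\|_6^6\Big)+\tfrac12\|(\D-1)r\|_2^2+O(\ve^5).
\end{align*}
By \eqref{pohozaev}, the coefficient of $\mu^4$ is
\[
\tfrac1{12}\big(\|Q\|_6^6-\|Q\|_2^2\big)+\tfrac8{27}z\|Q\|_6^6=b .
\]
Define
\[
q=\tfrac12d^2W_\mu(P_\mu)[r,r]+\tfrac12\|(\D-1)r\|_2^2,\qquad
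\nu=\cN_0(\psi)-E_c .
\]
With Lemma~\ref{lem:eff}, these expansions give
\[
n\ve^2-\nu=\cE(\psi)-\cN_0(\psi)+O(\ve^5)
=-\tfrac{\mu^2}2\nu+b\mu^4+q+O(\ve^5).
\]
The upper bound in \eqref{qbound} is clear, and $|q|\les\ve^4$. Hence
$\nu=n\ve^2+O(\ve^4)$, and
\[
E-\cN(\varphi)=\ve^4U_n(\lambda)+q+O(\ve^5).
\]
Now \eqref{lyap} follows from Proposition~\ref{prop:N}.

Expanding $\cN_0(\psi)$ directly, we also find
\begin{equation}\label{mass}
n\ve^2=2(r,P_\mu)+\|r\|_2^2+\tfrac{\mu^2}2\|\na P\|_2^2+O(\ve^3).
\end{equation}
So $(r,P_\mu)=O(\ve^2)$. The form $d^2W_\mu(P_\mu)$ is the rescaling of the form
in Lemma~\ref{lem:coer}. Thus $q\ge c_0\|r\|_\mu^2-C\mu^2(r,P_\mu)^2$, which is
the lower bound in \eqref{qbound}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By time reversal, we may take $t\ge0$. Suppose that \eqref{boot} holds, with $K$
to be chosen. Lemmas~\ref{lem:eff} and \ref{lem:mod} give
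\[
\lambda(0)=1+O(\ve),\qquad \|r(0)\|_{\mu(0)}\le C\delta\ve^2+O(\ve^3),
\]
with $C$ absolute. They also give $d_\mu(\varphi)\le\|r\|_\mu+O(\ve^3)$ on $I$.
By Lemma~\ref{lem:lyap},
\[
U_n(\lambda(t))+c_0\ve^{-4}d_{\ve\lambda(t)}(\varphi(t))^2
\le U_n(1)+C_1C^2\delta^2+O(\ve^{1/5}).
\]
Set $C_0=C_1C^2+1$. Then \eqref{est:main} holds on $I$ once $\ve$ is small in
terms of $K$ and $\delta$.

The right-hand side of \eqref{est:main} is negative, uniformly for
$n\in\mathcal J$, and $b>0$. So \eqref{est:main} implies
$\varphi(t)\in\cU_{K_0}$, where $K_0$ depends only on $b$, $\delta$ and
$\mathcal J$. Choose $K=2\max(K_0,\delta,1)$. Then $\varphi(0)\in\cU_{K/2}$, and
\eqref{boot} implies $\varphi(t)\in\cU_{K/2}$ on $I$. The set $\cU_K$ is bounded
in $H^1$ and contains a uniform $H^1$-neighbourhood of $\cU_{K/2}$. By local
well-posedness and continuity, \eqref{boot} holds with $T=\ve^{-N}$. \qed

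\subsection{Proof of Corollary \ref{cor:main}}
For (1), we have $|n-4b|\le\delta$. So $U_n(1)+C_0\delta^2<0$ for small $\delta$.
Moreover,
\[
U_n(\lambda)-U_n(1)=b(\lambda^2-1)^2-\tfrac12(n-4b)(\lambda^2-1).
\]
Hence \eqref{est:main} gives $|\lambda(t)-1|\le C\delta$ and
$d_{\ve\lambda(t)}(\varphi(t))\le C\delta\ve^2$. Since
$\|P_{\ve\lambda}-P_\ve\|_{H^1}\le C|\lambda-1|$, the conclusion follows.

For (2), \eqref{data-n} shows that $n$ converges, as $\ve\to0$, to a limit larger
than $2b$. So Theorem~\ref{thm:main} applies with a small $\delta$. It gives
$\|\na\varphi(t)\|_2=\ve\lambda(t)\|\na P\|_2+O(\ve^2)$, with $\lambda(t)$ in a
compact subset of $(0,\infty)$. For \eqref{eq:nls}, the datum
$(1+\gamma\ve^2)P_\ve$ has variance $O(\ve^{-2})$ and energy
\[
\tfrac12\|\na\psi\|_2^2-\tfrac38\|\psi\|_4^4=-\gamma E_c\ve^4+O(\ve^6)<0 .
\]
The second derivative of the variance is four times this energy. By the virial
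argument \cite{Gl}, blow-up occurs in time $O(\ve^{-3})$. \qed

\section{Sharpness of the criterion}\label{sec:inst}

We keep the setting of \eqref{decomp} and study the quantity
\[
J(t)=(ir,\Lambda P_\mu),\qquad |J|\les\ve .
\]

\subsection{The evolution of $J$}

\begin{lem}\label{lem:J}
On $I$ we have
$2J'=\ve^4\lambda U_n'(\lambda)+O(\ve^2\|r\|_2^2)+O(\ve^5)$.
\end{lem}

\begin{proof}
The field $X_\chi$ is smooth on $L^2$. So $\psi\in C^1(I;L^2)$, and the
parameters in \eqref{decomp} are $C^1$. Since $\Phi$ is symplectic,
\[
2(i\p_t\psi,\D h)=d(E\circ\Phi)(\psi)[h],\qquad h\in H^1 .
\]
Let $v$ be one of $P_\mu$, $i\Lambda P_\mu$, $i\mu^{-1}\p_jP_\mu$ and
$\Lambda P_\mu$. Take $h=e^{i\theta}(\D^{-1}v)(\cdot-y)$, which is bounded in
$\cX$. Put $\alpha=-\theta'-1+\mu^2/2$. By Lemma~\ref{lem:eff} and the definition
of $G_\mu$,
\begin{multline}\label{modeq}
\Big(i\p_tr+\alpha(P_\mu+r)+i\tfrac{\mu'}\mu\Lambda P_\mu
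-iy'\cdot\na(P_\mu+r),\,v\Big)\\
=\tfrac12dG_\mu(P_\mu+r)[\D^{-1}v]+O(\ve^5).
\end{multline}
Since $dW_\mu(P_\mu)=0$, the right-hand side is $O(\ve^2\|r\|_2+\ve^4)$. For the
first three choices of $v$, eliminate $\p_tr$ by differentiating \eqref{orth}.
The resulting linear system for $(\alpha,\mu'/\mu,\mu y')$ is diagonal and
nondegenerate up to $O(\|r\|_2)$. Thus
\[
|\alpha|+|\mu'/\mu|+\ve|y'|\les\ve^2\|r\|_2+\ve^4 .
\]

Now take $v=\Lambda P_\mu$. The term with $\alpha$ vanishes, by \eqref{orth} and
$(P_\mu,\Lambda P_\mu)=0$. The terms with $\mu'$ and $y'$ that do not contain $r$
also vanish. Replacing $\D^{-1}v$ by $v$ costs $O(\ve^5)$. Hence
\[
2J'=dG_\mu(P_\mu+r)[\Lambda P_\mu]+O(\ve^2\|r\|_2^2)+O(\ve^5).
\]
Differentiating $dW_\mu(P_\mu)=0$ in $\mu$ gives
$d^2W_\mu(P_\mu)[\Lambda P_\mu,r]=-2\mu^2(r,P_\mu)$. With \eqref{mass}, we get
\[
dW_\mu(P_\mu+r)[\Lambda P_\mu]
=-n\ve^2\mu^2+\tfrac{\mu^4}2\|\na P\|_2^2+O(\ve^2\|r\|_2^2)+O(\ve^5).
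\]
Under the scaling of the profile, the three terms of $Y_\mu$ are, to leading
order, homogeneous of degrees $4$, $2$ and $4$. So
\[
dY_\mu(P_\mu+r)[\Lambda P_\mu]=4b\mu^4-\tfrac{\mu^4}2\|\na P\|_2^2+O(\ve^5).
\]
The main terms add up to $4b\mu^4-n\ve^2\mu^2=\ve^4\lambda U_n'(\lambda)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inst}}
Take $N=4$. By \eqref{data-n}, $n=4b+2E_c\delta+O(\ve^2)$. Put
$\lambda_*^2=n/(4b)$. For small $\delta$ we have $\frac12\le\lambda_*^2<1$ and
$1-\lambda_*^2\sim\delta$. Moreover,
\[
U_n(\lambda)=-|b|(\lambda^2-\lambda_*^2)^2+\text{const}.
\]
Initially, $\lambda(0)=1+O(\ve^2)$ and $\|r(0)\|_\ve=O(\ve^3)$.

Let $K$ be large and $\eta_1\in(0,1)$ be small, both to be fixed independently of
$\delta$. Let $T_1$ be the supremum of the $T\le\ve^{-4}$ such that \eqref{boot}
holds and $\lambda_*\le\lambda(t)\le1+\eta_1$ on $[0,T]$. Write
$D=\lambda^2-\lambda_*^2\ge0$. On $[0,T_1)$, Lemma~\ref{lem:lyap} gives
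\[
c_0\ve^{-4}\|r\|_\mu^2+|b|(1-\lambda_*^2)^2\le|b|D^2+O(\ve^{1/5}).
\]
For $\ve$ small in terms of $\delta$ and $K$, it follows that
\begin{equation}\label{Dbound}
D\ge\tfrac12(1-\lambda_*^2)\gtrsim\delta,\qquad
c_0\|r\|_\mu^2\le|b|D^2\ve^4 .
\end{equation}
Since $D\le4$, we can fix $K=K(b)$ so that \eqref{Dbound} implies
$\varphi(t)\in\cU_{K/2}$. Also, $\lambda(t)$ stays away from $\lambda_*$. Hence
either $T_1=\ve^{-4}$ or $\lambda(T_1)=1+\eta_1$.

By Lemma~\ref{lem:J} and \eqref{Dbound},
\[
2J'=-4|b|\lambda^2D\ve^4+O(D^2\ve^4)+O(\ve^5).
\]
We have $D\les\eta_1+\delta$, and the implicit constants do not depend on
$\eta_1$ or $\delta$. So for small $\eta_1$ and $\delta_0$, and then small $\ve$,
we get $J'\le-c\delta\ve^4$ on $[0,T_1)$. Since $|J|\les\ve$, this forces
$T_1\les\delta^{-1}\ve^{-3}<\ve^{-4}$. Therefore $\lambda(T_1)=1+\eta_1$.

At that time, $\varphi$ is within $O(\ve)$ in $L^2$ of
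$e^{i\theta}P_{\ve(1+\eta_1)}(\cdot-y)$. By scaling, the $L^2$ distance from this
function to the orbit of $P_\ve$ under phases and translations is a positive
number that depends only on $\eta_1$. Taking $\eta$ to be half of it completes
the proof. \qed

\end{document}
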